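\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem,hyperref}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\tg}{\mathrm{tg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Sharp exponents for integral and rational mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be finite complexes with $Y$ nilpotent. Manin and Weinberger gave polynomial bounds on the number of classes in $[X,Y]$ with an $L$-Lipschitz representative, and on the fibers of $[X,Y]\to[X,Y_{(0)}]$ through such classes. We bound both by explicit powers of $L$, computed from the Betti numbers of $X$ and the minimal model of $Y$. For simply connected $Y$ the exponents are at most $\sum(2n-2)h_n$ and $\sum(2n-4)h_n$, where $h_n=\rk H^n(X;\pi_n(Y))$, and both values are attained. Our growth exponent is optimal for every simply connected formal target and every list of Betti numbers. We also show that growth is polynomial for all $X$ exactly when $Y$ has a nilpotent finite cover, and that neither rate of growth is a rational homotopy invariant.
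\end{abstract}
\maketitle

\section{Introduction}

Rational homotopy theory classifies maps from a finite complex $X$ to a finite nilpotent complex $Y$ up to finite ambiguity: by theorems of Sullivan \cite{Sul} and Hilton--Mislin--Roitberg \cite{HMR}, every fiber of $[X,Y]\to[X,Y_{(0)}]$ is finite. Following Gromov \cite{GrDil}, one can make this quantitative by giving $X$ and $Y$ simplexwise linear metrics. The \emph{growth} $g_{[X,Y]}(L)$ is the number of classes with an $L$-Lipschitz representative. The \emph{torsion growth} $\tg_{[X,Y]}(L)$ is the largest size of a fiber containing such a class. Up to rescaling $L$ by a constant, both are homotopy invariants. Manin and Weinberger showed that torsion growth can be unbounded, and proved the following; the statement about growth had been conjectured by Gromov \cite[Ch.~7]{GrMS}.

\begin{thm*}[1.1 and 1.2 in \cite{MW}]
If $Y$ is nilpotent, then $g_{[X,Y]}$ and $\tg_{[X,Y]}$ are bounded by polynomials.
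\end{thm*}

We ask what the degrees of these polynomials are, for which targets the theorem holds, and whether the growth rates are rational invariants. The degrees are not made explicit in \cite{MW}. In the proof there, each stage of the Postnikov tower multiplies the degree by a factor involving the rank of an obstruction map. We will see that the contributions of the stages need only be added.

Throughout, $X$ and $Y$ are finite and connected, maps and homotopies are based, and $b_n=b_n(X)$ is the $n$th reduced Betti number. Write the minimal model of $Y$ as $\bigwedge(v_1,v_2,\ldots)$, where $v_k$ has degree $n_k$ and $dv_k$ is a polynomial in earlier generators. A \emph{weighting} is a choice of integers $w_k\geq n_k$ such that each monomial of $dv_k$ has total weight at most $w_k$. Weightings always exist, since the $w_k$ can be chosen one at a time. Given one, form two finite lists
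\[p_1\geq p_2\geq\cdots\qquad\text{and}\qquad q_1\leq q_2\leq\cdots,\]
in which each $w_k$ is entered $b_{n_k}$ times and $b_{n_k-1}$ times, respectively.

\begin{thm}\label{thm:main}
For nilpotent $Y$ and any weighting, $g_{[X,Y]}(L)=O(L^\alpha)$ and $\tg_{[X,Y]}(L)=O(L^\tau)$, where
\[\alpha=\sum_i p_i=\sum_k w_kb_{n_k},\qquad \tau=\sum_i\max\{p_i-q_i,0\}.\]
The last sum runs over the indices that occur in both lists.
\end{thm}

The weights are the exponents in Gromov's method for bounding the rational invariants of a Lipschitz map \cite{GrDil}, and $L^\alpha$ is the volume of the box in which those invariants lie. Thus the torsion and density phenomena found in \cite{MW} never push the count above this volume, even by a logarithm. When $Y$ is a sphere, the growth bound appears in \cite[\S4]{Zoo}, which also discusses symmetric spaces.

If $Y$ is simply connected, then $w_k=2n_k-2$ is a weighting, because every monomial of $dv_k$ has at least two factors. Every $q_i$ is then at least $2$, and we obtain:

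\begin{cor}\label{cor:sc}
If $Y$ is simply connected and $h_n=b_n(X)\rk\pi_n(Y)$, then
\[g_{[X,Y]}(L)=O\bigl(L^{\sum_n(2n-2)h_n}\bigr),\qquad \tg_{[X,Y]}(L)=O\bigl(L^{\sum_n(2n-4)h_n}\bigr).\]
\end{cor}

\subsection{Sharpness}
The minimal model of a simply connected formal space has a weighting for which $d$ is homogeneous and $H^n$ has weight exactly $n$: add the degree and the lower degree in the bigraded model of \cite{HS}.

\begin{thm}\label{thm:sharp}
\begin{enumerate}[label=(\roman*)]
\item Let $Y$ be simply connected and formal, with this weighting. Then $g_{[X,Y]}(L)=L^{\alpha-o(1)}$ whenever $X$ is a wedge of spheres. So $\alpha$ is optimal for every such $Y$ and every list of Betti numbers.
\item Let $Y=S^2\vee S^2$. Up to a constant factor, every wedge of spheres attains the first bound of Corollary \ref{cor:sc}, and for any prescribed $b_3,\ldots,b_N$ some complex of dimension at most $N$ attains the second.
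\end{enumerate}
\end{thm}

Part (i) suggests that for every target, wedges of spheres have the largest growth exponent among domains with given Betti numbers. This is false, and the optimal exponent need not even be linear in the Betti numbers.

\begin{thm}\label{thm:nf}
There is a simply connected $Y$ with the following property. Among complexes $X$ of dimension at most $16$ with given Betti numbers, where $b_9\geq1$, the fastest growth of $[X,Y]$ is $\Theta(L^\beta)$ with
\[\beta=6b_3+6b_5+9b_9+17b_{16}+\min\{b_7,b_{16}\}.\]
When $X$ is a wedge of spheres, the last term is absent.
\end{thm}

The upper bound here uses a refinement of Theorem \ref{thm:main} to non-minimal models, Proposition \ref{prop:growth}. It was already known that weights on a minimal model can overestimate the growth of a homotopy group \cite{PCDF,Ell}. We do not determine the optimal growth exponent for every non-formal target, nor the optimal torsion exponent for every individual target.

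\subsection{Non-nilpotent targets}
The next result gives the exact range of validity of the polynomial bound. Its case $N=1$ is Gromov's theorem on groups of polynomial growth \cite{GrPG}, which is used in the proof.

\begin{thm}\label{thm:char}
For any finite complex $Y$ and any $N\geq1$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $g_{[X,Y]}$ is polynomially bounded whenever $\dim X\leq N$;
\item $g_{[S^n,Y]}$ is polynomially bounded for $1\leq n\leq N$;
\item $\pi_1(Y)$ has a nilpotent subgroup of finite index which acts nilpotently on $\pi_2(Y),\ldots,\pi_N(Y)$.
\end{enumerate}
In particular, $g_{[X,Y]}$ is polynomially bounded for all $X$ if and only if $Y$ has a nilpotent finite cover.
\end{thm}

\subsection{Rational invariance}
By \cite[Thm.~1.3]{MW}, for simply connected $Y$, growth and torsion growth depend only on the rational type of $X$ or of $Y$ if that space has positive weights. (This is a restrictive condition, unlike the existence of a weighting.) Whether it can be dropped is left open there. It cannot, for either function or either variable.

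\begin{thm}\label{thm:noninv}
There are simply connected finite complexes $X\simeq_\Q X'$, $Y_1\simeq_\Q Y_2$ and $\bar Y_1\simeq_\Q\bar Y_2$ such that
\begin{enumerate}[label=(\roman*)]
\item $g_{[X,Y_1]}(L)=\Theta(L^{16})$, while the sets $[X,Y_2]$ and $[X',Y_1]$ are finite;
\item $\tg_{[X,\bar Y_1]}(L)=\Theta(L^8)$, while $\tg_{[X,\bar Y_2]}$ and $\tg_{[X',\bar Y_1]}$ are bounded.
\end{enumerate}
\end{thm}

\subsection{Structure of the paper}
Section \ref{S:tower} replaces $Y$ by a tower whose $k$-invariants are integer polynomials in cochains, so that maps become integer solutions of polynomial equations. Section \ref{S:ex}, which can be read independently, contains the examples behind Theorems \ref{thm:sharp} and \ref{thm:nf}. Section \ref{S:size} bounds the solution associated to a Lipschitz map, and Section \ref{S:count} counts solutions to prove Theorem \ref{thm:main}. The last two sections prove Theorems \ref{thm:char} and \ref{thm:noninv}.

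\section{Homotopy theory of polynomial towers}\label{S:tower}

Polynomial simplicial models of nilpotent spaces are due to Ekedahl \cite{Ek}. We need to control weights, so we construct one directly, using Dupont's contraction in the manner of Getzler \cite{Get}.

Fix $N\geq\dim X$ and let $P$ be the $N$th Postnikov stage of $Y$, so that $[X,Y]=[X,P]$. For the growth estimate we assume only that $P$ is nilpotent with finitely generated homotopy groups. Let $\M=\bigwedge(v_1,\ldots,v_r)$ be a Sullivan model of $P$, not necessarily minimal, with $1\leq n_k\leq N$ and
\[dv_k\in\M(k-1):={\textstyle\bigwedge}(v_1,\ldots,v_{k-1}).\]
Fix a weighting of $\M$. We call $(v_{k-1},v_k)$ a \emph{cancelling pair} if $dv_k-v_{k-1}\in\M(k-2)$.

We order the vertices of $X$ and regard it as a simplicial set. For $Y$ we use instead the weakly equivalent simplicial set $Y_\bullet$ of all tuples of vertices which span a simplex. Cochains are normalized and carry the sup norm. A \emph{polynomial operation of weight $\leq w$} is a natural operation on cochains $c_1,c_2,\ldots$ of degrees $n_1,n_2,\ldots$ whose value on a simplex is a fixed polynomial in the values of the $c_j$ on its faces, with every monomial of weight at most $w$. Here the values of $c_j$ have weight $w_j$.

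\begin{prop}\label{prop:tower}
There are polynomial operations $\kappa_k(c_1,\ldots,c_{k-1})$, with integer coefficients, weight $\leq w_k$ and values in $(n_k+1)$-cochains, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The cochain $\kappa_k(c)$ is a cocycle whenever the equations
\begin{equation}\label{eq:MC}
\delta c_j=\kappa_j(c_1,\ldots,c_{j-1})
\end{equation}
hold for all $j<k$.
\item If $w_k=n_k$, then $\kappa_k=0$. If $(v_{k-1},v_k)$ is a cancelling pair, then $\kappa_k(c)=\mu c_{k-1}+\kappa'(c_1,\ldots,c_{k-2})$ for an integer $\mu>0$.
\item Let $Z$ and $Z_\Q$ be the simplicial sets which represent integral and rational solutions $(c_1,\ldots,c_r)$ of \eqref{eq:MC}. They are Kan complexes. There is a simplicial map $y:Y_\bullet\to Z$ which induces a rationalization $P\to Z_\Q$, and the fibers of $y_*:[X,Y]\to[X,Z]$ have bounded size.
\end{enumerate}
\end{prop}

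\begin{proof}
Let $\Omega^*(\Delta^m)$ denote the rational polynomial forms on $\Delta^m$. Integration $I$, from forms to cochains, and the Whitney map $E$, from cochains to forms, are chain maps with $IE=1$. Dupont constructed a linear operator $h$ on forms with $dh+hd=1-EI$. All three commute with simplicial operators \cite{Dup}, \cite[\S3]{Get}. For any tuple $c$ of rational cochains on $\Delta^m$, define an algebra homomorphism $\rho_c:\M\to\Omega^*(\Delta^m)$ and cochains $\kappa_k(c)$ by
\[\rho_c(v_k)=Ec_k+h\rho_c(dv_k),\qquad \kappa_k(c)=I\rho_c(dv_k).\]
By induction, $\rho_c(v_k)$ is a polynomial of weight $\leq w_k$ in the values of $c_1,\ldots,c_k$, with forms as coefficients. So $\kappa_k$ is a polynomial operation of weight $\leq w_k$, for now with rational coefficients.

Suppose $\rho_c$ commutes with $d$ on $\M(k-1)$. Then $\omega=\rho_c(dv_k)$ is closed, so $\kappa_k(c)$ is a cocycle. If also $\delta c_k=\kappa_k(c)$, then $d\rho_c(v_k)=EI\omega+dh\omega=\omega$. This proves (i) by induction. For (ii), a monomial of degree $n_k+1$ has weight greater than $n_k$, so $w_k=n_k$ forces $dv_k=0$. The claim about pairs follows from $IE=1$.

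The map $c\mapsto\rho_c$ sends $Z_\Q$ to the Sullivan realization $\Hom(\M,\Omega^*(\Delta^\bullet))$, which is a model for $P_{(0)}$ \cite{BG}. Both are towers of Kan fibrations with fibers $K(\Q,n_k)$; by (i), the $k$th stage of $Z_\Q$ is the principal fibration classified by $\kappa_k$. On fibers over the basepoint our map is $E$, from cocycles to closed forms, which is a weak equivalence. Hence $Z_\Q\simeq P_{(0)}$, and $Y\to P_{(0)}$ is represented by rational cochains $y_1,\ldots,y_r$ on $Y_\bullet$.

Each $y_k$ takes finitely many values. For $k=1,\ldots,r$ in turn, multiply the coordinate $c_k$ by a positive integer which clears the denominators of $y_k$ and of the coefficients of $\kappa_k$. This does not affect $\kappa_j$ or $y_j$ for $j<k$. Now $Z$ is defined and $y$ lands in it. Moreover $Z$ is a tower of principal $K(\Z,n_k)$-fibrations, and $Z\to Z_\Q$ is its rationalization. So $y$ factors through a rational equivalence $P\to Z$ of nilpotent spaces with finitely generated homotopy groups. The homotopy fiber has finitely many components and finite homotopy groups. Obstruction theory then bounds the number of classes of lifts of a map $X\to Z$ independently of the map, as in \cite[Prop.~1.4]{MW}.
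\end{proof}

All our homotopies will be built from the following \emph{move at level $k$}.

\begin{lem}\label{lem:move}
Let $K$ be a simplicial set, $c:K\to Z_\Q$ a map, and $e\in C^{n_k-1}(K;\Q)$. There is a natural homotopy from $c$ to a map $c'$ with
\[c'_j=c_j\ \ (j<k),\qquad c'_k=c_k+\delta e,\qquad c'_j=c_j+Q_{jk}(c_1,\ldots,c_{j-1},e)\ \ (j>k).\]
Here $Q_{jk}$ is a polynomial operation of weight $\leq w_j$ when $e$ is given weight $w_k$, and $Q_{jk}=0$ if $\kappa_j=0$. The homotopy is constant on any subcomplex where $e=0$, and lies in $Z$ on any subcomplex where $c$ and $e$ are integral. If $(v_k,v_{k+1})$ is a cancelling pair, then $c'_{k+1}-c_{k+1}-\mu e$ is a coboundary.
\end{lem}

\begin{proof}
Let $p:K\times\Delta^1\to K$ be the projection and $i_0,i_1$ the inclusions of the ends. The deformation retraction onto $K\times0$ gives a natural integral operator $D$ on cochains with $\delta D+D\delta=1-p^*i_0^*$, which preserves the cochains vanishing on $K\times0$. Let $t$ be the $0$-cochain equal to $0$ and $1$ on the respective ends, and let $u=t\smile p^*e$. Put $H_j=p^*c_j$ for $j<k$, put $H_k=p^*c_k+\delta u$, and for $j>k$ put
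\[H_j=p^*c_j+Dz_j,\qquad z_j=\kappa_j(H_1,\ldots,H_{j-1})-p^*\kappa_j(c).\]
Inductively $z_j$ is a cocycle vanishing on $K\times0$. Therefore $\delta H_j=\kappa_j(H)$ and $i_0^*H_j=c_j$. Set $c'=i_1^*H$. These formulas are natural, have integer coefficients and have the stated weights, and they give $H=p^*c$ when $e=0$. For a cancelling pair, $z_{k+1}=\mu\,\delta u$, so $Dz_{k+1}=\mu(u-\delta Du)$.
\end{proof}

For $R\geq1$, say that $c$ has \emph{size at most $R$} if $\|c_k\|\leq R^{w_k}$ for all $k$. A move at level $k$ with $\|e\|=O(R^{w_k})$ takes maps of size $O(R)$ to maps of size $O(R)$, with constants independent of $K$.

\section{Extremal growth and torsion}\label{S:ex}

Here we prove the lower bounds in Theorems \ref{thm:sharp} and \ref{thm:nf}. We take $L$ to be an integer. Since $[X\vee X',Y]=[X,Y]\times[X',Y]$, growth and torsion growth are multiplicative under wedge sums of domains.

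Recall from \cite{GrDil} that $S^m$ has $O(L)$-Lipschitz self-maps of every degree up to $L^m$. Suppose $\theta\in\pi_n(Y)$ is such that $a_1\cdots a_s\theta$ has an $O(L)$-Lipschitz representative whenever $|a_i|\leq L^{m_i}$. For example, $\theta$ could be an iterated Whitehead product of maps from $S^{m_1},\ldots,S^{m_s}$, with all $m_i\geq2$. Expanding an integer in the mixed base $L^{m_1},\ldots,L^{m_s}$ writes it as a sum of $s$ such products. Hence
\begin{equation}\label{eq:digits}
a\theta\text{ has an $O(L)$-Lipschitz representative for all }|a|\leq L^{m_1+\cdots+m_s}.
\end{equation}

\begin{ex}
Let $Y$ be simply connected and formal, and fix $\varepsilon>0$. By Berdnikov--Guth--Manin \cite[\S3]{BGM}, there are an integer $q>1$ and a $q^{1+\varepsilon}$-Lipschitz map $f:Y\to Y$ which acts by $q^n$ on $H^n(Y;\Q)$ for every $n$. The automorphism $v_k\mapsto q^{w_k}v_k$ of the minimal model has the same effect on cohomology. An automorphism which is the identity on cohomology is unipotent on indecomposables \cite[\S6]{Sul}. So $f_*$ is injective on $\Pi=\pi_n(Y)/\text{torsion}$, with image of index $q^w$, where $w=\sum_{n_k=n}w_k$.

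Let $\gamma_0,\ldots,\gamma_{\ell-1}$ range over a fixed set of coset representatives of $f_*\Pi$. The $q^{w\ell}$ classes $\sum_i f_*^i\gamma_i$ are distinct and have $O(\ell q^{(1+\varepsilon)\ell})$-Lipschitz representatives. Since $\varepsilon$ is arbitrary, $g_{[S^n,Y]}(L)\geq L^{w-o(1)}$. Taking wedges gives the lower bound in Theorem \ref{thm:sharp}(i).
\end{ex}

\begin{ex}
Let $Y=S^2\vee S^2$. The space $\pi_n(Y)\otimes\Q$ is spanned by Whitehead products of length $n-1$ in the two spheres. So \eqref{eq:digits} gives $g_{[S^n,Y]}(L)=\Omega(L^{(2n-2)\rk\pi_n(Y)})$.

For torsion, fix $n\geq3$ and let $\gamma_1,\ldots,\gamma_m\in\pi_{n-1}(Y)$ be all the products of length $n-2$. Let $K$ be the wedge of $Y$ with circles $t_1,\ldots,t_m$, and form $X_n$ by attaching an $n$-cell to $K$ along $\sum_i(t_i\cdot\gamma_i-\gamma_i)$. Then $b_n(X_n)=1$, and the other Betti numbers above degree $2$ vanish. Collapsing the circles extends to a retraction $X_n\to Y$. Let $f$ be this retraction followed by an $O(L)$-Lipschitz self-map of $Y$ of degree $L^2$ on each sphere.

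By Barcus--Barratt \cite{BB}, the classes which agree with $f$ on $K$ correspond to the cokernel of the obstruction homomorphism
\[\pi_1(\Map_*(K,Y),f|_K)\cong\pi_3(Y)^2\times\pi_2(Y)^m\longrightarrow\pi_n(Y).\]
It vanishes on $\pi_3(Y)^2$, because those self-homotopies extend over $X_n$ through the retraction. On the second factor it is given by Whitehead products:
\[(\beta_1,\ldots,\beta_m)\mapsto\pm\sum_i[\beta_i,f_*\gamma_i]=\pm L^{2n-4}\sum_i[\beta_i,\gamma_i].\]
The cokernel is finite, so all these classes agree with $f$ in $[X_n,Y_{(0)}]$. Its order is at least $L^{(2n-4)\rk\pi_n(Y)}$. Wedges of the $X_n$ complete the lower bounds in Theorem \ref{thm:sharp}(ii).
\end{ex}

\begin{ex}\label{ex:nf}
Let $F$ be the homotopy fiber of the cup product $K(\Z,3)^2\to K(\Z,6)$. Its minimal model has generators $x^{(3)},y^{(3)},z^{(5)}$ with $dz=xy$; superscripts denote degrees. Choose an integral class $\sigma$ representing a nonzero multiple of $[xz]$, and let $P$ be the homotopy fiber of the product of $\sigma$ with the fundamental class,
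\[F\times K(\Z,9)\to K(\Z,17).\]
Let $Y$ be a finite complex with sixteenth Postnikov stage $P$. The minimal model of $P$ is
\begin{equation}\label{eq:nf}
\bigl\langle x^{(3)},y^{(3)},z^{(5)},u^{(9)},v^{(16)}\bigm| dz=xy,\ dv=xzu\bigr\rangle.
\end{equation}

Since $\sigma$ vanishes on $W=S^3\vee S^3$, there is a map $\psi:W\times S^9\to Y$ realizing $x$, $y$ and $u$. The two $3$-spheres and their Whitehead product show that $\pi_3(Y)$ and $\pi_5(Y)$ both have growth $\Omega(L^6)$. Likewise $\pi_9(Y)$ has growth $\Omega(L^9)$.

Setting $y=0$ gives a map to $Y$, realizing $x$, $z$ and $u$, from the $14$-skeleton of $S^3\times S^5\times S^9$. The attaching map of the top cell gives a class $\theta\in\pi_{16}(Y)$. It has infinite order, since $xzu$ is exact in $Y$ and not in the product. Self-maps of the three factors multiply $\theta$ by the product of their degrees. So $\pi_{16}(Y)$ has growth $\Omega(L^{17})$ by \eqref{eq:digits}.

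Now let $X=(\bigvee_mS^7)\times S^9$. The minimal model of $W$ has a generator $\zeta^{(7)}$ with $d\zeta=xz$, which pairs nontrivially with $\gamma=[\iota_1,[\iota_1,\iota_2]]\in\pi_7(W)$. Since $H^{16}(W\times S^9)=0$, we may model $\psi$ by a homomorphism with $v\mapsto\zeta u$. Consider the maps
\[\psi\circ\bigl((a_1\gamma\vee\cdots\vee a_m\gamma)\times f_a\bigr):X\to Y,\qquad |a_i|\leq L^9,\quad L^9/2\leq a\leq L^9,\]
where $f_a$ has degree $a$. Modify them by adding $j_i\theta$ on the $i$th top cell, with $0\leq j_i<\varepsilon L^9$. By \eqref{eq:digits} the resulting maps can be taken $O(L)$-Lipschitz.

Such a map is modeled by the homomorphism to $H^*(X;\Q)$ which kills $x,y,z$ and, in the evident bases, sends
\[u\mapsto a,\qquad v\mapsto(\lambda aa_i+\lambda'j_i)_{i=1}^m,\]
where $\lambda,\lambda'$ are nonzero constants. These values are homotopy invariants, because $X$ has no cohomology in degrees $2$, $4$ and $8$, where any indeterminacy would originate. For small fixed $\varepsilon$ they determine $a$, the $a_i$ and the $j_i$. Thus $g_{[X,Y]}(L)=\Omega(L^{9+18m})$. Taking $m=\min\{b_7,b_{16}\}$ and wedging on spheres gives the lower bound in Theorem \ref{thm:nf}.
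\end{ex}

\section{The size of a Lipschitz map}\label{S:size}

A Lipschitz map gives bounded cochains on a fine subdivision of $X$. We transport them to $X$ one dyadic scale at a time. Berdnikov and Manin \cite{BM} use a similar passage through scales to construct nullhomotopies.

\begin{prop}\label{prop:size}
If $f:X\to Y$ is $L$-Lipschitz, $L\geq1$, then $y\circ f$ is homotopic to a simplicial map $X\to Z$ of size $O(L)$.
\end{prop}

\begin{proof}
For an ordered complex $K$ of dimension at most $N$, let $K_\ell$ be the following edgewise subdivision. Identify each $m$-simplex with $\{1\geq x_1\geq\cdots\geq x_m\geq0\}$, cut along the hyperplanes on which some $x_i$ or $x_i-x_j$ lies in $2^{-\ell}\Z$, and order the vertices of each piece coordinatewise. Then $K_{\ell+1}=(K_\ell)_1$, and each $m$-simplex of $K$ is cut into $2^m$ $m$-simplices of $K_1$. Rounding coordinates down gives an order-preserving simplicial approximation $\pi:K_1\to K$ to the identity.

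Let $S:C^*(K_1)\to C^*(K)$ be dual to subdivision of chains. Then $S\pi^*=1$, and $S$ has norm at most $2^n$ in degree $n$. By acyclic carriers there is an integral operator $T$ with
\[1-\pi^*S=\delta T+T\delta.\]
We construct $T$ once on each standard simplex, compatibly with faces. Its norm is then bounded in terms of $N$, and its values vanish at the basepoint.

Given $c:K_1\to Z$, we construct $\bar c:K\to Z$ with $\bar c\circ\pi\simeq c$. Suppose that moves at levels below $k$ have changed $c$ to a map $c'$ with $c'_j=\pi^*\bar c_j$ for $j<k$. Put $\bar c_k=Sc'_k$. Then $\delta\bar c_k=S\pi^*\kappa_k(\bar c)=\kappa_k(\bar c)$. The difference $z=c'_k-\pi^*\bar c_k$ is a cocycle with $Sz=0$, so $z=\delta Tz$. The move at level $k$ with $e=-Tz$ completes the inductive step.

Suppose that $R\geq1$ and $\|c_j\|\leq R^{w_j}$ for $j<k$. By Lemma \ref{lem:move} and induction, the move at each level $j<k$ has $\|e\|=O(R^{w_j})$, and changes the $k$th cochain by $O(R^{w_k})$. Therefore
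\begin{equation}\label{eq:step}
\|\bar c_k\|\leq2^{n_k}\|c_k\|+CR^{w_k},
\end{equation}
with $C$ independent of $K$. If $w_k=n_k$, then $\kappa_k=0$ and the second term is absent.

Now choose $\ell$ with $2^\ell=O(L)$ such that $f$ sends each vertex star of $X_\ell$ into an open vertex star of $Y$. Simplicial approximation gives a based map $X_\ell\to Y_\bullet\to Z$ whose cochains are bounded independently of $f$. Apply the construction above $\ell$ times, and let $a_k(i)$ be the norm of the $k$th cochain on $X_{\ell-i}$. We claim that $a_k(i)=O(2^{iw_k})$. If this holds for all smaller indices, then \eqref{eq:step} gives
\[a_k(i+1)\leq2^{n_k}a_k(i)+O(2^{iw_k}).\]
When $w_k>n_k$ the claim follows by summing a geometric series. When $w_k=n_k$ it follows because there is no error term. The case $i=\ell$ is the proposition.
\end{proof}

\section{Counting mapping classes}\label{S:count}

For each $n$, choose a splitting
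\[C^n(X,x_0;\Z)=B^n\oplus A^n\oplus U^n,\]
where $B^n$ consists of the cochains with a nonzero multiple that is a coboundary, and $B^n\oplus A^n$ is the group of cocycles. Fix a basis $A^n\cong\Z^{b_n}$. The map $\delta:U^{n-1}\to B^n$ is injective with finite cokernel; let $\Sigma^n\subset B^n$ be a set of coset representatives.

Call $c:X\to Z$ \emph{reduced} if the $B$-component of each $c_k$ lies in $\Sigma^{n_k}$. By \eqref{eq:MC}, the $U$-component of $c_k$ is determined by $c_1,\ldots,c_{k-1}$. So a reduced map is determined by its $A$-components, up to boundedly many choices.

\subsection{Growth}
With no pairs chosen, the following is the first half of Theorem \ref{thm:main}.

\begin{prop}\label{prop:growth}
Choose any collection of disjoint cancelling pairs $(v_{k-1},v_k)$ in $\M$. Then $g_{[X,Y]}(L)=O(L^{\alpha'})$, where
\[\alpha'=\sum_kw_kb_{n_k}-\sum_{\text{\rm pairs}}w_{k-1}(b_{n_k}+b_{n_k+1}).\]
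\end{prop}

\begin{proof}
By Propositions \ref{prop:tower}(iii) and \ref{prop:size}, it suffices to count classes of maps $c:X\to Z$ of size $O(L)$, with $L$ an integer. For $k=1,\ldots,r$ in turn, make the move at level $k$, with $e\in U^{n_k-1}$, which puts the $B$-component of $c_k$ in $\Sigma^{n_k}$. Since $\delta$ is injective on $U^{n_k-1}$, we have $\|e\|=O(L^{w_k})$. The result is reduced and has size $O(L)$. Its $k$th $A$-component has $O(L^{w_kb_{n_k}})$ possible values. This proves the bound without pairs.

Suppose $(v_{k-1},v_k)$ is one of the pairs. The $A$-component of $\delta c_k=\mu c_{k-1}+\kappa'$ is zero, so that of $c_{k-1}$ is determined by earlier cochains. This saves a factor $L^{w_{k-1}b_{n_k+1}}$. Next, just before reducing $c_k$, make an extra move at level $k-1$ with $e\in A^{n_k}$. It fixes $c_1,\ldots,c_{k-1}$ and adds $\mu e$ to the $A$-component of $c_k$. With $\|e\|=O(L^{w_{k-1}})$ we can make each coordinate of that component congruent to one of $0,\ldots,\mu-1$ modulo $\mu L^{w_{k-1}}$. The size remains $O(L)$. Since $w_{k-1}\leq w_k$, this saves a further factor $L^{w_{k-1}b_{n_k}}$.
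\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nf}]
The model \eqref{eq:nf} has weights $3,3,6,9,18$, giving the exponent $6b_3+6b_5+9b_9+18b_{16}$. For a second model, insert after $z$ a cancelling pair $s^{(8)},t^{(7)}$ with $ds=0$ and $dt=s-xz$, and replace $v$ by $v'=v+tu$. Then $dv'=su$, so $s,t,v'$ can be given weights $8,9,17$. Proposition \ref{prop:growth} now gives the exponent $6b_3+6b_5+b_7+9b_9+17b_{16}$. The smaller of the two exponents is $\beta$. For a wedge of spheres, apply this bound to each sphere separately. Example \ref{ex:nf} supplies the matching lower bounds.
\end{proof}

\subsection{Torsion growth}
We will identify the classes in a fiber with lattice points on polynomial images of a cube. These are counted by the following consequence of Davenport's principle.

\begin{lem}\label{lem:lattice}
Let $\Phi:\R^{m'}\to\R^m$ be a polynomial map. Suppose that all minors of its Jacobian, of all sizes, are bounded in absolute value by $J\geq1$ on $[0,1]^{m'}$. Then $\Phi([0,1]^{m'})$ contains at most $CJ$ points of $\Z^m$, where $C$ depends only on $m$, $m'$ and $\deg\Phi$.
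\end{lem}

\begin{proof}
In a semialgebraic family of bounded sets, the number of lattice points in a member is at most a constant times the sum, over all $0\leq i\leq m$, of the $i$-volumes of its projections to coordinate $i$-planes. The term for $i=0$ is $1$. See \cite{Dav} and \cite[Thm.~1.3]{BW}.

So let $\Psi$ consist of $i\geq1$ of the coordinates of $\Phi$. By definable choice \cite[Ch.~6]{vdD}, the cube has a subset which $\Psi$ maps bijectively onto $\Psi([0,1]^{m'})$ and which varies semialgebraically with the coefficients of $\Psi$. This subset has dimension at most $i$. Its $i$-volume is uniformly bounded, by the Cauchy--Crofton formula and the uniform bound on the sizes of finite sets in a semialgebraic family. The area formula now shows that its image has volume $O(J)$.
\end{proof}

The next argument rounds a rational homotopy, in the spirit of Guth's method as developed in \cite{PCDF}.

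\begin{proof}[Proof of the torsion bound in Theorem \ref{thm:main}]
Take $N=\dim X+1$. By Propositions \ref{prop:tower}(iii) and \ref{prop:size}, it suffices to fix $a:X\to Z$ of size $O(L)$ and to count the classes of maps $c:X\to Z$ which are homotopic to $a$ in $Z_\Q$.

Let $K=X\times\Delta^1$ and $\partial K=X\times\partial\Delta^1\cup x_0\times\Delta^1$. For a cochain $u$ on $(X,x_0)$, write $u^0$ and $u^1$ for its copies on the two ends of $K$, extended by zero. A homotopy $F:K\to Z_\Q$ from $a$ to $c$ has the form
\[F_k=a_k^0+c_k^1+G_k,\qquad G_k\in C^{n_k}(K,\partial K;\Q).\]
The suspension isomorphism $\tilde H^{n-1}(X)\cong H^n(K,\partial K)$ is induced by $s\mapsto\delta(s^1)$. So we can fix splittings
\[C^n(K,\partial K;\Q)=\delta C^{n-1}(K,\partial K;\Q)\oplus\{\delta(s^1):s\in A^{n-1}\otimes\Q\}\oplus V^n,\]
with $\delta$ injective on $V^n$.

We apply moves to $F$ itself, using cochains $e=u^1+e'$ with $u$ integral and $e'\in C^*(K,\partial K;\Q)$. By Lemma \ref{lem:move}, the result is again a based homotopy starting at $a$, and it ends at an integral map in the class of $c$ in $[X,Z]$. For $k=1,\ldots,r$ in turn we make two moves at level $k$. The first, with $u\in U^{n_k-1}$, puts the $B$-component of $c_k$ in $\Sigma^{n_k}$. The second, with $u\in A^{n_k-1}$, leaves $c_k$ unchanged; it cancels the first component of $G_k$ and removes the integer part of the second. At the end,
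\[F_k=a_k^0+\beta_k^1+\delta(s_k^1)+(\eta_k+u_k)^1+\omega_k,\]
where $\beta_k\in\Sigma^{n_k}$, $\eta_k\in A^{n_k}$, $u_k\in U^{n_k}$, $\omega_k\in V^{n_k}$, and $s_k$ lies in the unit cube of $A^{n_k-1}\otimes\Q$. The reduced map $c$ is determined by $\beta$ and $\eta$, and there are boundedly many choices of $\beta$.

Equation \eqref{eq:MC} for $F$ reads
\begin{equation}\label{eq:solve}
\delta\bigl((\eta_k+u_k)^1+\omega_k\bigr)=\kappa_k(F_1,\ldots,F_{k-1})-\delta(a_k^0+\beta_k^1).
\end{equation}
The left side is an injective linear function of $(\eta_k,u_k,\omega_k)$ over $\Q$. Indeed, if it vanishes, then $(\eta_k+u_k)^1+\omega_k$ is a cocycle vanishing on $X\times0$, and hence a coboundary. Restricting to $X\times1$ gives $\eta_k=u_k=0$, and then $\omega_k=0$.

Fix a left inverse of this linear function for each $k$, and solve \eqref{eq:solve} recursively. This expresses $F_k$ and $\eta_k$ as fixed polynomials of weight $\leq w_k$ in $(a,\beta,s)$, where the coordinates of $a_j$, $\beta_j$ and $s_j$ have weight $w_j$. Thus for fixed $a$ and $\beta$, the integer vector $\eta$ lies in the image of the unit cube under a polynomial map $\Phi(s)$ of bounded degree.

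The derivative of a coordinate of $\eta_k$ with respect to a coordinate of $s_j$ has weight $\leq w_k-w_j$. It is therefore $O(L^{w_k-w_j})$ on the cube. The rows of the Jacobian of $\Phi$ carry the weights $p_i$, and its columns carry the weights $q_i$. Hence every $m\times m$ minor is
\[O\bigl(L^{(p_1+\cdots+p_m)-(q_1+\cdots+q_m)}\bigr)=O(L^\tau).\]
By Lemma \ref{lem:lattice} there are $O(L^\tau)$ possibilities for $\eta$.
\end{proof}

\section{Targets of polynomial growth}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Write $\pi_n=\pi_n(Y)$, and let $\tilde Y$ be the universal cover. We begin with an observation. If $\pi_1$ is virtually nilpotent and $\pi_2,\ldots,\pi_{n-1}$ are finitely generated groups, then $\pi_n$ is a Noetherian $\Z[\pi_1]$-module. Indeed, $\Z[\pi_1]$ is Noetherian \cite{Hall}, so $H_n(\tilde Y)$ is a Noetherian module. By Serre's Hurewicz theorem modulo finitely generated groups, the kernel of $\pi_n\to H_n(\tilde Y)$ is a finitely generated group.

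Clearly (i) implies (ii). Assume (ii). Then $\pi_1$ is virtually nilpotent \cite{GrPG}. Let $2\leq n\leq N$, and suppose inductively that $\pi_2,\ldots,\pi_{n-1}$ are finitely generated. By the observation, $\Gamma=\pi_n\rtimes\pi_1$ is finitely generated. It is the fundamental group, at a constant map, of the space of unbased maps $S^{n-1}\to Y$. Thus $\Gamma=[\Sigma(S^{n-1}_+),Y]$, and concatenation represents a word of length $\ell$ by an $O(\ell)$-Lipschitz map. Since $\Sigma(S^{n-1}_+)\simeq S^n\vee S^1$, condition (ii) shows that $\Gamma$ has polynomial growth.

By \cite{GrPG} again, $\Gamma$ has a nilpotent normal subgroup $\Gamma_0$ of finite index. In particular its subgroup $\pi_n$ is finitely generated. The group $\Gamma_0\cap\pi_1$ acts nilpotently on $\Gamma_0\cap\pi_n$, and trivially on $\pi_n/(\Gamma_0\cap\pi_n)$ by normality. Intersecting these subgroups of $\pi_1$ over $n\leq N$ proves (iii).

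Now assume (iii). We may take the subgroup to be normal, with finite quotient $G$. Let $\hat Y$ be the corresponding cover and $\hat P$ its $N$th Postnikov stage, with its free $G$-action. A Noetherian module with nilpotent action is finitely generated as a group. So by the observation and induction, $\hat P$ is nilpotent with finitely generated homotopy groups. Proposition \ref{prop:growth} therefore applies to $\hat Y$.

There are finitely many homomorphisms $\pi_1(X)\to G$, and it suffices to count maps inducing a fixed one. Let $\hat X\to X$ be the associated principal $G$-bundle and $O$ its fiber over the basepoint. Let $T$ be the space of maps $\hat X\to\hat P$ which identify $O$ in the standard way with the fiber over the basepoint in $\hat P$. The classes to be counted are components of the fixed set $T^G$. Since $\hat X$ is built from $O$ by attaching free $G$-cells, $T^G$ is weakly equivalent to the homotopy fixed set $T^{hG}$.

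Choose a Lipschitz self-map of $\hat Y$, homotopic to the identity, which collapses the fiber over the basepoint. It identifies $\pi_0(T)$ with $[\hat X/O,\hat Y]$, and shows that lifts of $L$-Lipschitz maps lie in at most $g_{[\hat X/O,\hat Y]}(CL)$ components of $T$. This number is polynomially bounded. It remains to bound $\#\pi_0(T_0^{hG})$ uniformly over the $G$-invariant components $T_0$.

The groups $\pi_i(T_0)$ vanish for $i>N$. By induction on the cells of $\hat X$, each has a subnormal series with at most $m$ cyclic factors, where $m$ is independent of $T_0$. Refine the Postnikov tower of $T_0$ by the derived series of its fundamental group. This tower is functorial and has at most $m+N$ stages, with fibers $K(A,i)$ where $i\leq N$ and $A$ is abelian on at most $m$ generators. At each stage, a component of the homotopy fixed set has at most $\#H^i(G;A)$ components above it, for some action of $G$ on $A$. This group is killed by $|G|$ and has at most $m|G|^i$ generators, so its order is bounded. This proves (i).

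Finally, suppose (iii) holds with $N\geq\dim Y$. A space with nilpotent fundamental group is nilpotent if and only if that group acts nilpotently on the homology of the universal cover \cite[II.2.18--19]{HMR}. Applied to $\hat P$, this shows that $\pi_1(\hat Y)$ acts nilpotently on $H_i(\tilde Y)$ for $i\leq N$, and hence for all $i$. So $\hat Y$ is nilpotent.
\end{proof}

\section{Failure of rational invariance}

As in \cite{CKMVW}, we encode a diophantine equation in a homotopy problem. To make the equation inhomogeneous, we use a rigid algebra of Arkowitz and Lupton \cite[\S5]{AL}. It has generators $x_1^{(8)},x_2^{(10)},y_1^{(33)},y_2^{(35)},y_3^{(37)},z^{(119)}$, with $dx_i=0$ and
\begin{gather*}
dy_1=x_1^3x_2,\qquad dy_2=x_1^2x_2^2,\qquad dy_3=x_1x_2^3,\\
dz=x_1^4(x_2^2y_1y_2-x_1x_2y_1y_3+x_1^2y_2y_3)+x_1^{15}+x_2^{12}.
\end{gather*}
Its cohomology is finite-dimensional, and every endomorphism is homotopic to the trivial one or to the identity.

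We also use Manin's shadowing principle \cite[Thm.~4--1]{PCDF} in the following form. Let $Y$ be simply connected with minimal model $m_Y$, and let $f:X\to Y$ be a map. If $f^*m_Y$ is homotopic to a homomorphism sending each generator of degree $n$ to a form of sup norm $O(L^n)$, then $f$ is homotopic to an $O(L)$-Lipschitz map.

\begin{proof}[Proof of Theorem \ref{thm:noninv}]
Realize the algebra above by a finite complex $X$ with $9$-skeleton $S^8$, and let $\xi$ generate $H^8(X;\Z)$. In degrees $1$ through $17$, the rational cohomology of $X$ has basis $\xi,[x_2],\xi^2$. Form $X'$ by gluing the mapping cylinder of a degree $2$ map $S^8\to S^8$ to $X$ along its source. The inclusion $X\to X'$ is a rational equivalence, and every class in $H^8(X';\Z)$ restricts to an even multiple of $\xi$. Below, $W$ denotes either $X$ or $X'$. The set $[W,X_{(0)}]$ has two elements, so $[W,X]$ is finite.

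Let $Q(a)=a_1^2+a_2^2-3a_3^2-3a_4^2$. This form has no nontrivial rational zero, since a nonzero sum of two squares has even $3$-adic valuation. For $j=1,2$, let $E_j$ be the homotopy fiber of
\[j^2Q(\xi_1,\ldots,\xi_4)-\xi^2:X\times K(\Z^4,8)\to K(\Z,16),\]
and let $\bar E_j$ be the homotopy fiber of
\[\xi_1\sigma:E_j\times K(\Z,9)\to K(\Z,17).\]
Here the $\xi_i$ and $\sigma$ are fundamental classes. Doubling the $\xi_i$ shows that $E_1\simeq_\Q E_2$ and $\bar E_1\simeq_\Q\bar E_2$.

Let $Y_j$ and $\bar Y_j$ be the stages of degree $D=\dim X'+2$ in homology decompositions of these spaces. They are finite complexes, and they have the same integral and rational mapping classes from $W$ as $E_j$ and $\bar E_j$. The minimal Quillen model of such a stage is the subalgebra generated in degrees below $D$ in the model of the whole space. Hence $Y_1\simeq_\Q Y_2$ and $\bar Y_1\simeq_\Q\bar Y_2$.

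(i) A map $W\to E_j$, restricted to $X$, pulls $\xi$ back to $t\xi$ and $\xi_i$ back to $a_i\xi$, where
\[t\in\{0,1\},\qquad a\in\Z^4,\qquad j^2Q(a)=t^2.\]
Since $[W,X]$ and $H^{15}(W;\Z)$ are finite, $(t,a)$ determines the rational class, and determines the integral class up to bounded ambiguity. If $j=2$ or $W=X'$, then $t$ is even. So $t=0$ and $a=0$, and the set of classes is finite.

For $j=1$ and $W=X$, every solution of $Q(a)=1$ occurs, by lifting the map $(\mathrm{id},a\xi)$. An $L$-Lipschitz map has $|a|=O(L^8)$. Conversely, the class with invariants $(1,a)$ is modeled by the homomorphism which is the identity on the model of $X$, sends $\xi_i$ to $a_i\xi$, and kills the generator of degree $15$. By the shadowing principle it has an $O(|a|^{1/8})$-Lipschitz representative.

The integer solutions of $Q(a)=1$ form the norm one group of an order in an indefinite rational quaternion division algebra. They are therefore a cocompact lattice in the group of real solutions, which is $SL_2(\R)$. The matrices of norm at most $R$ in this group have Haar measure $\Theta(R^2)$, and multiplication by a compact fundamental domain changes norms by bounded factors. So there are $\Theta(R^2)$ solutions with $|a|\leq R$, and $g_{[X,Y_1]}(L)=\Theta(L^{16})$.

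(ii) Since $H^9(W;\Z)$ is finite, boundedly many classes $W\to E_j\times K(\Z,9)$ have given invariants $(t,a)$, and they are all rationally homotopic. If such a class lifts to $\bar E_j$, its lifts correspond to the quotient of $H^{16}(W;\Z)$ by the obstructions coming from self-homotopies. Rationally, a self-homotopy pulls $\xi_1$ and $\sigma$ back to $a_1\xi$ and $s\,\xi\times[S^1]$ on $W\times S^1$. Its obstruction is thus $sa_1\xi^2$, where for $W=X$ the integer $s$ is arbitrary.

It follows that the nonempty fibers of rationalization have bounded size when $a_1=0$, and size $\Theta(|a_1|)$ otherwise. If $j=2$ or $W=X'$, only the first case occurs. For $j=1$ and $W=X$ we get $\tg_{[X,\bar Y_1]}(L)=O(L^8)$. For the lower bound, use the solutions $(a_1,0,a_3,0)$ of Pell's equation $a_1^2-3a_3^2=1$, which grow geometrically. Each lifts to $\bar E_1$ with $\sigma\mapsto0$. The lift is modeled by the homomorphism in (i) with the two new generators sent to zero, so it has an $O(|a_1|^{1/8})$-Lipschitz representative. Hence $\tg_{[X,\bar Y_1]}(L)=\Theta(L^8)$.
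\end{proof}

\end{document}
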